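# Cluster Singularities of Every Order in Mean-Field Coupled Stuart-Landau Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cluster singularity is a codimension-2 point at which one cluster of identical oscillators splits in all size ratios at once. For globally coupled Stuart-Landau oscillators two types are known. Type I creates 2-cluster solutions. Type II creates 3-cluster solutions and was found numerically by Thomé, Wolfrum and Krischer, who asked whether the sequence continues. We prove that it continues without bound. For every $n$, a finite ensemble with sufficiently strong shear has a cascade of cluster singularities of Types $2,\dots,n$, each lying on a family of solutions born at the preceding one. For every $n\ge3$ there is also a Type-$n$ singularity at which all splitting ratios give stable solutions. In addition, we locate arbitrarily many Type-II singularities by closed asymptotic formulas.

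> Identical oscillators that feel the same mean field can nevertheless separate into groups. Numerical continuation has resolved the first two steps of this differentiation, but it cannot decide how many steps there are. For strong shear, the oscillators move like weakly damped pendula. A small group that rotates relative to a large one then acts as a periodic drive, and the resonances of this drive make every further step accessible to calculation.

## I. INTRODUCTION

We consider $N$ identical Stuart-Landau oscillators with linear mean-field coupling [1,2],

$$\partial_tW_j=W_j-(1+iC_2)|W_j|^2W_j+K(1+iC_1)(Z-W_j),\qquad Z=\frac1N\sum_{l=1}^NW_l. \tag{1}$$

The 2-cluster solutions of (1) are well studied. Ku, Girvan and Ott [3] analyzed their stability. Kemeth, Haugland and Krischer [4] discovered the Type-I cluster singularity, from which 2-cluster solutions of all size ratios emerge. Its normal form was derived and analyzed in [5,6].

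Thomé, Wolfrum and Krischer [7] found by numerical continuation a Type-II singularity, at which one cluster of a 2-cluster limit cycle splits while the other, the *observer*, stays intact. They asked whether there is a cascade of cluster singularities of higher types. They also asked how many Type-II points a given cluster size admits, and why transcritical and period-doubling instabilities alternate. A similar alternation has since been computed in the Kuramoto model with inertia [8], where parametric resonance of a synchronous cluster was already known [9,10]. To our knowledge, the existence of the Type-II singularity has not been proved, and no higher type has been found.

We prove three results for finite ensembles with large $C_2$.

1. Type-II singularities exist. Their number for a fixed size ratio can be arbitrarily large, and their limiting positions are explicit (Theorem 1).
2. Cascades of cluster singularities of any finite length exist (Theorem 2).
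3. For every $n\geq3$ there is a Type-$n$ singularity from which stable $(n+1)$-cluster solutions emerge for all splitting ratios (Theorem 3).

In particular, (1) has stable limit cycles with any prescribed number $n\ge2$ of clusters. Our main tool is the subharmonic Melnikov method [11], a variant of which has been used to describe secondary frequency clusters of oscillators with inertia [12]. No step relies on simulation.

## II. PRELIMINARIES

*a. Cluster systems and test oscillators.* A solution with $n$ distinct clusters of weights $\rho_j=N_j/N$ obeys a system of the form

$$\dot x_j=f(x_j,Z),\qquad Z=\sum_{j=1}^n\rho_j\,z(x_j), \tag{2}$$

with two-dimensional $x_j$. As in [7], we allow real weights. Positive rational weights are realized in a finite ensemble, and by multiplying $N$ we can give every cluster at least two members.

We remove the phase-shift symmetry by using phase differences. A periodic orbit of the resulting system is called a limit cycle (LC).

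A *test oscillator* is driven by the mean field of an LC without contributing to it. Let $P$ be its period map. Every cluster is a fixed point of $P$. The Floquet multipliers of the full ensemble are the *longitudinal* multipliers of (2), together with the *transversal* ones. The latter are the eigenvalues of $DP$ at cluster $j$, each repeated $N_j-1$ times [3].

A fixed point is a *sink* if both eigenvalues lie in the open unit disc. An LC is *stable* if all its nontrivial multipliers do.

*b. Cluster singularities.* Suppose that at one cluster $DP$ has a simple eigenvalue near $1$, while the other eigenvalue lies inside the unit disc. On a center manifold with the cluster at $x=0$, the map $P$ reads

$$x\mapsto x+\lambda x+Ax^2+Bx^3+O(x^4). \tag{3}$$

**Definition.** An $n$-cluster LC is at a *Type-$n$ cluster singularity* if the following hold.

(i) It is longitudinally stable, and $n-1$ clusters, the observers, are sinks of $P$.

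(ii) At the remaining *critical* cluster, $\lambda=A=0$ and $B<0$.

(iii) Along the continued LC, $(\lambda,A)$ are local coordinates in the $K$–$C_1$ plane.

The next lemma shows that these conditions produce the bifurcation structure described in [7]. It is the analogue for LCs of the Type-I analysis in [5].

**Lemma 1.** *At a Type-$n$ singularity, divide the critical cluster in the ratio $p:(1-p)$, and let $u$ be the signed distance between the two parts. The nearby $(n+1)$-cluster LCs are the solutions $u\ne0$ of*

$$\lambda+(1-2p)Au+D(p)u^2+O(u^3)=0. \tag{4}$$

*At the singular point, $D(p)=B(1-3p+3p^2)+Cp(1-p)$ with a constant $C$. If*

$$B+4Cp(1-p)<0, \tag{5}$$

*then a curve of stable $(n+1)$-cluster LCs with this ratio emanates from the singularity.*

*Proof.* Write the two parts as $\bar x+(1-p)\xi$ and $\bar x-p\xi$, and expand (2) in $\xi$. The equations for $\bar x$ and the observers differ from the unsplit ones by $p(1-p)O(|\xi|^2)$, and so does $Z$. For given $\bar x$ and $Z$, the linear, quadratic and cubic terms in the equation for $\xi$ carry the factors $1$, $1-2p$ and $1-3p+3p^2$.

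The Poincaré map has a one-dimensional center manifold, on which $u=0$ is fixed. For $p=0$ the reduced map is (3), so its quadratic coefficient for general $p$ is $(1-2p)A$. Its cubic coefficient is a linear combination of $1-3p+3p^2$, $(1-2p)^2$ and $p(1-p)$. It is therefore affine in $p(1-p)$, and it equals $B$ at $p=0$. This proves (4) and the form of $D$.

By (iii), we may choose $A=-\frac32(1-2p)Bu$ and determine $\lambda$ from (4). The critical longitudinal multiplier is then

$$1+(1-2p)Au+2Du^2+O(u^3)=1+\tfrac12\,[B+4Cp(1-p)]\,u^2+O(u^3).$$

The test map of the split LC differs from (3) by $O(u^2)$. It has the fixed points $x_1=(1-p)u+O(u^2)$ and $x_2=-pu+O(u^2)$. By divided differences, their critical multipliers are, up to $O(u^3)$,

$$1+u\,[A+B(2x_1+x_2)]\qquad\text{and}\qquad 1-u\,[A+B(x_1+2x_2)].$$

Both equal $1+Bu^2/2+O(u^3)<1$. All other multipliers stay inside the unit disc by continuity. ∎

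For $p\neq\frac12$ and $D(p)\ne0$, Eq. (4) has a saddle-node curve $\lambda\simeq(1-2p)^2A^2/(4D(p))$. All these curves touch the line $\lambda=0$ at one point, as observed in [7]. We say that the *fan is complete* if $B+C<0$, so that (5) holds for every $p$.

**Lemma 2.** *A cluster singularity persists under small smooth changes of the weights and of the family of vector fields, and $B,C$ vary continuously. Placing $l$ clusters of weight zero at further distinct sinks of $P$ turns a Type-$n$ singularity into one of Type $n+l$ with the same $B,C$.*

*Proof.* Condition (i) and the inequality $B<0$ are open. By (iii), the equations $\lambda=A=0$ are regular. Clusters of weight zero do not act on the others. They therefore make the longitudinal Jacobian block triangular and add only the eigenvalues of the sinks. ∎

*c. Strong shear.* Introduce parameters $\gamma,\alpha,h$ and variables $\varphi_j,v_j$ by

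$$C_1=\cot\alpha,\qquad K=\frac{2\sin\alpha}{\gamma^2C_2},\qquad h=\frac1{\gamma C_2},\qquad W_j=\sqrt{1-2hv_j}\;e^{i(\varphi_j-C_2t)}. \tag{6}$$

From now on, $t$ denotes the original time multiplied by $2/\gamma$. With $X_j=e^{-i\alpha}(Z/W_j-1)$, Eq. (1) becomes exactly

$$\dot\varphi_j=v_j+h\operatorname{Re}X_j,\qquad \dot v_j=(1-2hv_j)(-\gamma v_j+\operatorname{Im}X_j).$$

This system has the form (2) and is smooth at $h=0$. There it is the Kuramoto model with inertia,

$$\ddot\varphi_j+\gamma\dot\varphi_j=\sin\alpha+\sum_l\rho_l\sin(\varphi_l-\varphi_j-\alpha). \tag{7}$$

For fixed $C_2>0$, the pair $(\gamma,\alpha)\in(0,\infty)\times(0,\pi/2)$ parametrizes the quadrant $K,C_1>0$. On compact sets, $h\to0$ with all derivatives as $C_2\to\infty$. By Lemma 2, it is thus enough to construct cluster singularities for (7) and to choose $C_2$ last.

## III. 2-CLUSTER SOLUTIONS AT STRONG SHEAR

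Take a *main cluster* of weight $1-\rho$ and a *driver* of small weight $\rho$. Let $\psi$ and $\delta$ be the phases of the driver and of a test oscillator relative to the main cluster. Then (7) gives

$$\ddot\psi+\gamma\dot\psi+\cos\alpha\sin\psi=(1-2\rho)\sin\alpha\,(1-\cos\psi), \tag{8}$$

$$\ddot\delta+\gamma\dot\delta=(1-\rho)[\sin\alpha-\sin(\delta+\alpha)]+\rho\,[\sin(\psi-\delta-\alpha)-\sin(\psi-\alpha)]. \tag{9}$$

For $\gamma=\alpha=0$, Eq. (8) has the rotations $\psi=2\operatorname{am}(t/\kappa,\kappa)$ with $0<\kappa<1$. Let $\mathsf K,\mathsf K',\mathsf E$ be the complete elliptic integrals of modulus $\kappa$, and put

$$T=\frac{2\pi}\omega=2\kappa\mathsf K,\qquad I(\omega)=\int_0^T\dot\psi^2dt=\frac{8\mathsf E}\kappa,\qquad d(\omega)=\kappa\mathsf K'.$$

Both $\omega$ and $I$ have positive derivative with respect to the energy, so $I'(\omega)>0$. As $\omega\to0$, the rotation approaches the homoclinic orbit, with $I\to8$ and $d\to\pi/2$.

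**Lemma 3.** *Let $(\omega,G)$ range over a compact rectangle in $(0,\infty)^2$, and put $g=\omega G$ and $\gamma=\rho g$. For small $\rho>0$ there is a smooth function $a=I(\omega)/2\pi+O(\rho)$ such that, for $\alpha=a\gamma$, Eq. (8) has a solution with $\psi(0)=0$ and $\psi(t+T)=\psi(t)+2\pi$. This LC is longitudinally stable, the driver is a sink of $P$, and $(\omega,G)$ are coordinates in the parameter plane.*

*Proof.* The conditions on $(\dot\psi(0),a)$ are $\psi(T)=2\pi$ and the energy balance

$$2\pi(1-2\rho)\,\frac{\sin a\gamma}{\gamma}=\int_0^T\dot\psi^2dt.$$

At $\rho=0$ the first condition determines $\dot\psi(0)$ and the second determines $a$, both regularly. The implicit function theorem gives the orbit, and $I'>0$ gives the statement on coordinates. The two nontrivial longitudinal multipliers belong to (8) and to the common velocity. Both equal $e^{-\gamma T}$.

The linearization of (9) at $\delta=\psi$ is the variational equation of (8) with the additional stiffness

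$$\rho\,[\cos\alpha-\cos(\psi-\alpha)]=\rho(1-\cos\psi)+O(\rho^2).$$

Without this term, $\dot\psi>0$ is a periodic solution and $1$ is a multiplier. At $\rho=0$ a fundamental system consists of $\dot\psi$ and $\dot\psi\int_0^t\dot\psi^{-2}$. Variation of constants gives

$$\det(\mathbb 1-DP)=\rho\int_0^T\dot\psi^{-2}dt\int_0^T(1-\cos\psi)\dot\psi^2dt+O(\rho^2)>0.$$

Since $\det DP=e^{-\gamma T}<1$ and $\operatorname{tr}DP=2+O(\rho)>0$, the driver is a sink. ∎

## IV. 3-CLUSTER SOLUTIONS

### A. Resonances of the test oscillator

With the parameters of Lemma 3, Eq. (9) becomes $\ddot\delta+\sin\delta=\rho F+O(\rho^2)$, where

$$F=-g\dot\delta+(1-\cos\psi)\sin\delta+(ga-\sin\psi)(1-\cos\delta). \tag{10}$$

The whole perturbation vanishes at $\delta=\dot\delta=0$, the position of the main cluster.

We describe the librations of the free pendulum by an amplitude $R$ and a uniformly rotating angle $\theta$:

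$$\tfrac12R^2=\tfrac12\dot\delta^2+1-\cos\delta,\qquad(\delta,\dot\delta)=R(\cos\theta,-\sin\theta)+O(R^3).$$

Their frequency is $\Omega(R)=1-R^2/16+O(R^4)$, and $\Omega'<0$ for $0<R<2$. A smooth vector field that vanishes at the origin lifts smoothly to such polar coordinates, including $R\le0$. Hence, for fixed $q\ge1$,

$$P^q:\ (R,\theta)\mapsto\big(R\,(1+\rho qT\mathcal M),\ \theta+qT(\Omega+\rho\mathcal N)\big),$$

where $\mathcal M$ and $\mathcal N$ are smooth in $(R,\theta,\omega,G,\rho)$. Fixed points with $R\neq0$ that wind $k$ times around the origin solve

$$\mathcal M=0,\qquad\Omega+\rho\mathcal N=k\omega/q. \tag{11}$$

At such a point $\det DP^q=e^{-\gamma qT}$ and $\operatorname{tr}DP^q=2+O(\rho)$. It is therefore a sink exactly when

$$\det(\mathbb 1-DP^q)=\rho(qT)^2R\,\big[\rho\mathcal M_R\mathcal N_\theta-\mathcal M_\theta(\Omega'+\rho\mathcal N_R)\big]>0. \tag{12}$$

At $\rho=0$ we have $\cos\psi=\sum_{m\ge0}c_m\cos m\omega t$ and $\sin\psi=\sum_{m\ge1}s_m\sin m\omega t$. By Appendix A,

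$$c_m=\frac{2m\omega^2}{\sinh m\omega d},\qquad s_m=\frac{2m\omega^2}{\cosh m\omega d}\qquad(m\ge1). \tag{13}$$

Let $\rho=0$, $q=1$ and $\omega=1/k$. Up to $O(R^2)$, the functions $\mathcal M$ and $\mathcal N$ are the time averages of $-F\sin(t+\theta)/R$ and $-F\cos(t+\theta)/R$ along $\delta=R\cos(t+\theta)$. Expanding (10) to second order gives

$$\begin{aligned}
\mathcal M&=-\frac g2+\frac{c_{2k}}4\sin2\theta+\frac R{16}(s_k\cos\theta+s_{3k}\cos3\theta)+O(R^2),\\
\mathcal N&=-\frac{1-c_0}2+\frac{c_{2k}}4\cos2\theta-\frac R{16}(3s_k\sin\theta+s_{3k}\sin3\theta)+O(R^2).
\end{aligned} \tag{14}$$

At $R=0$ the same averages hold for $\omega=2/m$ with any integer $m\geq1$, if $c_{2k}$ is replaced by $c_m=4\omega/\sinh2d$. Define the detuning $\Delta$ by $\rho\Delta=m\omega/2-1+\rho(1-c_0)/2$. For bounded $\Delta$, the transversal multipliers of the main cluster are then

$$(-1)^m\Big[1+\rho T\Big(-\frac g2\pm\sqrt{c_m^2/16-\Delta^2}\Big)+o(\rho)\Big]. \tag{15}$$

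Away from these resonances the multipliers are nonreal with product $e^{-\gamma T}$, so the main cluster is a sink.

Each resonance $\omega=2/m$ thus carries a tongue of instability, which closes at $G=2/\sinh2d$. Its boundary has multiplier $+1$ for even $m$ and $-1$ for odd $m$. In the present regime, this explains why the two instabilities alternate as the homoclinic orbit is approached.

### B. Type-II cluster singularities

For $k\ge1$, define $\kappa_k$ by $\kappa_k\mathsf K(\kappa_k)=\pi k$, and set

$$d_k=\kappa_k\mathsf K'(\kappa_k),\qquad a_k=\frac{4\mathsf E(\kappa_k)}{\pi\kappa_k},\qquad G_k=\frac{2\sqrt3}{2\cosh2d_k-1}.$$

**Theorem 1.** *Fix $k\ge1$. For every sufficiently small $\rho>0$, and then every sufficiently large $C_2$, system (1) with weights $(1-\rho,\rho)$ has a Type-II singularity whose critical cluster is the large one. As first $C_2\to\infty$ and then $\rho\to0$, its position satisfies*

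$$\frac{KC_2}{C_1}\to2a_k^2,\qquad\rho\,C_1\to\frac k{a_kG_k}. \tag{16}$$

*Proof.* Take $q=1$. At $R=\rho=0$ and $\omega=1/k$, the equation $\mathcal M=0$ reads $G=2\sin2\theta/\sinh2d_k$. For $0<\theta<\pi/4$ we have $\mathcal M_\theta>0$. Nearby, $\mathcal M=0$ therefore defines $\theta=\theta(R;\omega,G,\rho)$. Put

$$\Phi(R)=\Omega(R)+\rho\mathcal N(R,\theta(R))-k\omega.$$

Both $\Phi$ and the function $\lambda+Ax+Bx^2+\dots$ arise from the fixed point equation of $P$ by dividing out the trivial solution and eliminating one regular variable. They agree up to a nonvanishing factor and a change of coordinate that fixes the origin. So we need a regular solution $(\omega,G)$ of

$$\Phi(0)=0,\qquad\rho^{-1}\Phi'(0)=0.$$

At $\rho=0$ the first equation is $k\omega=1$. By (14), the left side of the second is then

$$\mathcal N_R-\frac{\mathcal N_\theta\mathcal M_R}{\mathcal M_\theta}=\frac{\sin\theta}{16\cos2\theta}\,\big[s_k(4\sin^2\theta-1)-s_{3k}\big].$$

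Since $s_{3k}/s_k=3/(2\cosh2d_k-1)$, this expression has a simple zero at

$$\cos2\theta=\frac{\cosh2d_k-2}{2\cosh2d_k-1},\qquad\sin2\theta=\frac{\sqrt3\sinh2d_k}{2\cosh2d_k-1}.$$

The zero lies in $(0,\pi/4)$. Indeed, $\mathsf K\le\pi/(2\sqrt{1-\kappa^2})$ gives $\kappa_k^2\ge4/5$, and $\mathsf K'\ge\pi/2$ then gives $d_k>1$. The corresponding value of $G$ is $G_k$.

The Jacobian with respect to $(\omega,G)$ is triangular with nonzero diagonal. The solution therefore continues to small $\rho>0$, which gives $\lambda=A=0$ and (iii).

At this point $\Phi''(0)=-1/8+O(\rho)$, so $B\ne0$. Criterion (12) reduces to $R\,\Phi'(R)<0$. Hence the nontrivial fixed points that bifurcate for $\Phi'(0)=0$ are sinks, which means $B<0$.

Lemma 3 gives (i), and Lemma 2 transfers the singularity to large $C_2$. Finally, (6) with $\gamma=\rho\omega G$ and $\alpha=a\gamma$ gives (16). ∎

One value of $\rho$ serves any finite set of integers $k$. The number of Type-II singularities for a given size ratio therefore has no universal bound. The expansions of $\mathsf K$ and $\mathsf E$ at $\kappa=1$ give $a_k-4/\pi\sim32k\,e^{-2\pi k}$. The values $a_k$ thus approach the homoclinic value $4/\pi$ with asymptotic ratio $e^{-2\pi}$.

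## V. HIGHER CLUSTER SOLUTIONS

We now need $\mathcal M$ at finite amplitude. Let $q$ be odd and coprime to $k$, and consider the resonance $q\Omega(R)=k\omega$. Put

$$\tau=\frac{\theta+\pi/2}\Omega,\qquad b=\mathsf K'(R/2),\qquad\nu_j=jq\Omega.$$

Let $\langle\cdot\rangle$ denote the average over the time $qT$. Appendix A shows that, at $\rho=0$,

$$R^2\mathcal M=\Lambda(\tau)-g\langle\dot\delta^2\rangle,\qquad\Lambda(\tau)=4\Omega\omega\,\partial_\tau\sum_{j\ge1}w_j\cos\nu_j\tau, \tag{17}$$

$$w_j=\frac{\nu_j^2}{\sinh b\nu_j\,\sinh d\nu_j}\quad(j\text{ even}),\qquad w_j=\frac{\nu_j^2-1}{\cosh b\nu_j\,\cosh d\nu_j}\quad(j\text{ odd}).$$

Here $\Lambda=\langle\dot\delta\,[\sin(\psi-\delta)-\sin\psi]\rangle$ is the mean power supplied by the driver, per unit weight.

### A. The cascade

A small cluster that leaves the main cluster at the $k$th resonance stays locked to the driver when $\omega$ decreases. It is still present when the main cluster reaches the next resonance and splits again.

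**Theorem 2.** *For every $n\ge2$ there are $N$ and $C_2^*$ such that, for each $C_2>C_2^*$, system (1) has points $Q_2,\dots,Q_n$ in the $K$–$C_1$ plane with the following properties.*

*(a) $Q_m$ is a Type-$m$ cluster singularity.*

*(b) A connected family of $(m+1)$-cluster LCs branches off at $Q_m$ by a splitting of the critical cluster. It contains stable LCs arbitrarily close to $Q_m$. For $m<n$, it also contains the singular LC at $Q_{m+1}$.*

*All clusters involved have at least two members.*

*Proof. Step 1: resonant families.* For $q=1$, Eq. (17) shows that on resonance $\mathcal M/\omega$ depends only on $(R,\theta,G,d)$, and not otherwise on $k$. By (14),

$$\mathcal M/\omega=-\frac G2+\frac{\sin2\theta}{\sinh2d}+O(R).$$

As $k\to\infty$, we have $d\to\pi/2$ and $G_k\to G_\infty=2\sqrt3/(2\cosh\pi-1)<2/\sinh\pi$. We can therefore choose $R_0>0$, a compact interval $\mathcal G$ around $G_\infty$, and $k_0$ with the following properties for all $k\ge k_0$:

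- $G_k$ lies in the interior of $\mathcal G$.
- The root $\theta$ used in Theorem 1 extends to all $(R,G)\in[0,R_0]\times\mathcal G$, with $\mathcal M_\theta>0$.

Increase $k_0$ until $k_0/(k_0+n)>\Omega(R_0)$, and put $k_m=k_0+m-2$ for $2\le m\le n$.

At $\rho=0$, the Jacobian of (11) with respect to $(\theta,\omega)$ has determinant $-k\mathcal M_\theta\neq0$. For small $\rho$, Eq. (11) with $k=k_m$ therefore defines a surface $\Sigma_m$ of fixed points, parametrized by $(R,G)$ in a neighborhood of $[0,R_0]\times\mathcal G$. On this surface,

$$\omega=\Omega(R)/k_m+O(\rho).$$

Its edge $R=0$ contains the singular point of Theorem 1 for $k=k_m$, which we call $Q_m$.

Consider parameters $(\omega,G)$ with $G\in\mathcal G$ and with $\omega$ in a small neighborhood of $[1/k_n,\,1/k_{m+1}]$. By the choice of $k_0$, the surface $\Sigma_m$ has a point over each of them. At these points $R<R_0$, and $R$ is bounded away from zero independently of $\rho$. Since $\mathcal M_\theta>0>\Omega'$, they are sinks by (12). We now fix a small rational $\rho$.

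*Step 2: the cascade with zero weights.* At $Q_m$, place clusters of weight zero on the sinks belonging to $\Sigma_2,\dots,\Sigma_{m-1}$. These sinks are distinct because their winding numbers differ. By Lemma 2, $Q_m$ becomes a Type-$m$ singularity.

For $m<n$, join $Q_m$ to the point of $\Sigma_m$ over $Q_{m+1}$ by a segment in the $(R,G)$ plane. Along it, $\omega$ stays within $O(\rho)$ of $[1/k_{m+1},\,1/k_m]$, so all the earlier sinks persist. A further cluster of weight zero that moves along this segment gives the connection required in (b).

*Step 3: positive weights and finite shear.* Give each added cluster the weight $\eta$, taken from the main cluster, and allow $h>0$. The points $Q_m$ persist by Lemma 2.

To continue the connecting families, describe the difference between the newest cluster and the main cluster by $(R,\theta)$. The subspace $R=0$ is invariant for all $\eta$ and $h$. The radial fixed point equation can therefore still be divided by $R$.

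Regard $(R,G)$ as parameters, and regard $\theta$, $\omega$ and the states of the other clusters as unknowns. At $\eta=h=0$ this system is regular along the whole compact segment, including $R=0$. Indeed, the other clusters form a longitudinally hyperbolic LC, and eliminating them leaves (11).

The family thus persists for small $\eta$ and $h$. By local uniqueness it contains the split solutions near the perturbed $Q_m$, and also the singular LC at the perturbed $Q_{m+1}$.

As $\eta,h\to0$, the splitting ratio $p$ at $Q_m$ tends to zero, while $B$ and $C$ converge and the limit of $B$ is negative. Hence (5) holds, and Lemma 1 gives the stable LCs. It remains to choose a small rational $\eta$, a compatible $N$, and then $C_2^*$. ∎

### B. Complete fans of every order

Theorem 2 gives stability for strongly unbalanced splittings. To obtain it for all ratios, we place a light cluster at a cusp of the test map. The cusp comes from the limit of (17) near the separatrix. Define

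$$V_\pm(t)=\frac{t\coth t-1}{\cosh t\pm1},\qquad U(\tau;L)=\sum_{m\text{ odd}}V_-(\tau-mL)-\sum_{m\text{ even}}V_+(\tau-mL),$$

where $m$ runs over $\mathbb Z$. Primes on $U$ denote $\tau$-derivatives.

**Lemma 4.** *There are $\tau_*\in(3.5,4.2)$ and $L_*\in(8.7,9.7)$ with $U''=U'''=0$ at $(\tau_*,L_*)$. On the closed rectangle given by these intervals,*

$$U''''>0,\qquad\partial_LU''<0,\qquad\frac L\pi\,U'>0.2.$$

The proof is in Appendix B.

**Theorem 3.** *For every $n\ge3$ there are positive rational weights and a number $C_2^*$ such that, for each $C_2>C_2^*$, system (1) has a Type-$n$ cluster singularity with a complete fan. Thus, for every compatible $N$, each division of the critical cluster into two parts is realized by stable $(n+1)$-cluster LCs arbitrarily close to the singularity.*

*Proof. Step 1: a cusp and many sinks.* Write the resonance condition as $q\Omega=k\omega=\pi/L$. By Appendix A, as $k,q\to\infty$,

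$$\frac{\pi R^2}{8\Omega\omega}\,\mathcal M\ \longrightarrow\ \mu(\tau;L,G)=\frac L\pi\,U'(\tau;L)-G, \tag{18}$$

locally uniformly with all derivatives.

Put $G_*=(L_*/\pi)U'(\tau_*;L_*)$. By Lemma 4, $\mu=\mu_\tau=\mu_{\tau\tau}=0$ and $\mu_{\tau\tau\tau}>0$ at $(\tau_*,L_*,G_*)$. The Jacobian determinant of these three equations with respect to $(\tau,L,G)$ is a nonzero multiple of $U''''\,\partial_LU''$. So $\mu$ has a regularly unfolded cusp.

The function $\mu(\cdot\,;L_*,G_*)$ increases strictly through zero on $[3.5,4.2]$. For $L'$ slightly below $L_*$ we have $U''(\cdot\,;L')>0$ on this interval. Hence $\mu(\cdot\,;L',G_*)$ has a zero with positive slope. Fix such an $L'$.

Take $k$ large, let $k'>k$ be the integer nearest to $kL_*/L'$, and take a prime $q>\max(k',n)$. By (18), the resonance $(k,q)$ has a regularly unfolded cusp. At the same $(\omega,G)$, the resonance $(k',q)$ has a zero with positive slope. We fix $k,k',q$.

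For small $\rho$, solve the second equation of (11) for $R$. The remaining scalar equation is a smooth $O(\rho)$ perturbation of $\mathcal M=0$. By (12), its zeros are sinks exactly when the slope is positive. We conclude:

- $P^q$ has a regularly unfolded cusp. Where three fixed points exist near it, the outer two are sinks, so $B<0$.
- At the cusp parameters, $P^q$ has a sink with winding number $k'$. Since $q$ is prime and does not divide $k'$, its orbit under $P$ consists of $q>n$ distinct sinks of $P^q$.
- The driver is a sink by Lemma 3. The main cluster is a sink by (15) and the remark after it, because $G>0.2>2/\sinh2d$ for large $k$.

*Step 2: a cluster at the cusp.* Place a cluster of weight $\eta$, taken from the main cluster, at the cusp. For $\eta=0$, the nearby 3-cluster LCs form a smooth surface in the product of state and parameter space. On it, $(\lambda,A)$ are local coordinates. Both facts persist for small $\eta$, so there is a point with $\lambda=A=0$ and $B<0$.

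One longitudinal multiplier equals $1$ at $\eta=0$. We show next that at this point it is $1-\beta\eta+O(\eta^2)$ with $\beta>0$. This gives (i). It also makes the projection of the surface to the parameter plane regular, which gives (iii).

*Step 3: longitudinal stability.* Let $\delta$ now denote the light cluster and $y$ a test oscillator. By (7), up to terms of second order in $(\rho,\eta)$,

$$\begin{aligned}
\ddot y+\sin y&=\rho F(y,\dot y,t)+\eta\,[\sin y+\sin(\delta-y)-\sin\delta],\\
\ddot\psi+\sin\psi&=\rho g\,[a(1-\cos\psi)-\dot\psi]+\eta\,[\sin\psi+\sin(\delta-\psi)-\sin\delta].
\end{aligned}$$

The light cluster solves the first equation with $y=\delta$.

Keep $g$ and $a$ fixed, and treat $T$ as unknown. Require that, in the time $qT$, the phase $\psi$ runs from $0$ to $2\pi q$ and the angles of $\delta$ and $y$ advance by $2\pi k$. The pendulum frequencies have nonzero derivatives with respect to the energy. These conditions therefore determine the initial energies smoothly, in terms of $T$ and the time shifts $\tau$ of $\delta$ and $\sigma$ of $y$.

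Let $e(\sigma,\tau,T)$ and $e_d(\tau,T)$ be the resulting mean rates of energy gain of $y$ and $\psi$. The LCs are the solutions of $e(\tau,\tau,T)=e_d(\tau,T)=0$. We have

$$\begin{aligned}
e&=\rho\,[\Lambda(\sigma)-g\langle\dot y^2\rangle]+\eta\,\langle\dot y\,[\sin(\delta-y)-\sin\delta]\rangle+O_2,\\
e_d&=\rho g\,(2\pi a-I)/T-\eta\Lambda(\tau)+O_2.
\end{aligned}$$

The remainders $O_2$ are smooth, of second order in $(\rho,\eta)$, and independent of $\tau$ when $\eta=0$. The term $-\eta\Lambda$ follows from two identities for free pendulum motions:

$$\langle(\dot\psi-\dot\delta)\sin(\delta-\psi)\rangle=0,\qquad\langle\dot\psi\sin\delta+\dot\delta\sin\psi\rangle=-\Big\langle\frac{d}{dt}(\dot\psi\dot\delta)\Big\rangle=0.$$

At the singular point, $\partial_\sigma e=0$. For $\eta=0$ this implies $\Lambda'=O(\rho)$. At $\eta=0$ we also have $\partial_Te=O(\rho)$, while $\rho^{-1}\partial_Te_d$ is bounded away from zero.

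Solve $e_d=0$ for $T=T(\tau)$. By these estimates, the limit of $\eta^{-1}T'(\tau)$ as $\eta\to0$ is bounded uniformly in $\rho$. At the singular point we therefore obtain

$$\lim_{\eta\to0}\ \frac1\eta\,\frac{d}{d\tau}\,e(\tau,\tau,T(\tau))=\langle\dot\delta^2(1-\cos\delta)\rangle+O(\rho)>0 \tag{19}$$

for small $\rho$. Fix such a rational $\rho$.

By the Schur complement formula, one minus the critical longitudinal multiplier equals $\frac d{d\tau}e(\tau,\tau,T(\tau))$ times a smooth nonvanishing factor. For $\eta=0$ this factor is positive, since positive slope means stability in Step 1. It remains positive for small $\eta$. Hence (19) gives $\beta>0$, and we have a Type-III singularity.

*Step 4: completeness of the fan.* Split the light cluster with $p=\frac12$. For $\eta=0$ the two parts are independent test oscillators. The map on their two-dimensional center manifold is then $x_i\mapsto x_i+Bx_i^3+O(x_i^4)$, which has no quadratic terms.

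At the singular point for small $\eta>0$, use coordinates $\zeta$ and $u$ along the longitudinal and transversal eigenvectors on the continued manifold. The multipliers are $1-\beta\eta+O(\eta^2)$ and $1$. All quadratic coefficients are $O(\eta)$, and the cubic ones change by $O(\eta)$.

The one-dimensional center manifold is therefore $\zeta=\zeta_2u^2+O(u^3)$, where $\zeta_2=O(\eta)/(\beta\eta)$ is bounded. Substituting it changes the cubic coefficient in the equation for $u$ by $O(\eta)$. Thus $D(\frac12)=B/4+O(\eta)$, that is, $C=O(\eta)$. For small rational $\eta$ we get $B+C<0$.

*Step 5: further observers.* The $q$ sinks from Step 1 persist for small $\eta$. Occupy $n-3$ of them with clusters of sufficiently small rational weight, and then take $C_2$ large. By Lemma 2, the result is a Type-$n$ singularity of (1) with $B+C<0$. Lemma 1 completes the proof. ∎

## VI. CONCLUSION AND OUTLOOK

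The two known cluster singularities of the mean-field coupled Stuart-Landau ensemble are the first members of an unbounded sequence. Higher types can be linked by successive splittings, which answers the existence question for a cascade raised in [7]. From Type III on, they also occur with a complete fan of stable solutions. All solutions constructed here are exact periodic orbits of finite ensembles, up to the common phase. The same proofs apply to the Kuramoto model with inertia (7).

The results have two limitations. First, they require strong shear, $C_1>0$ and very unequal cluster sizes, and the thresholds are not explicit. They do not verify the particular diagrams computed in [7] for $C_2=2$. Second, Theorems 2 and 3 concern different singular points. In the cascade we prove stability for unbalanced splittings near each $Q_m$, but the connecting paths cross tongues (15) in which the main cluster is transversally unstable.

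It remains open whether one cascade can have complete fans at all its levels, and whether arbitrarily long cascades exist at a fixed value of $C_2$.

## Appendix A: Fourier series

For the rotation, $\dot\psi=(2/\kappa)\operatorname{dn}(t/\kappa)$, $\sin\psi=-\ddot\psi$ and $\cos\psi=\dot\psi^2/2+\text{const}$. The classical series for $\operatorname{dn}$ and $\operatorname{sn}^2$ [13] give (13).

For the libration with $\delta(0)=0$, we have $\dot\delta=R\operatorname{cn}t$ and $\cos\delta=2\operatorname{dn}^2t-1$, with modulus $R/2$. With $\nu=l\Omega$ and $\sin\delta=-\ddot\delta$, the series in [13] give

$$\cos\delta=\text{const}+4\Omega\sum_{l>0\text{ even}}\frac{\nu\cos\nu t}{\sinh b\nu},\qquad\sin\delta-\delta=4\Omega\sum_{l>0\text{ odd}}\frac{(\nu^2-1)\sin\nu t}{\nu\cosh b\nu}.$$

At $\rho=0$ we have $R^2\mathcal M=\langle\dot\delta F\rangle$, evaluated along $\delta(t+\tau)$. On resonance, the terms of (10) that depend only on $\delta$ do no work. Therefore

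$$R^2\mathcal M=-g\langle\dot\delta^2\rangle+\partial_\tau\big\langle\cos\delta\cos\psi+(\sin\delta-\delta)\sin\psi\big\rangle.$$

The common harmonics are $l=jq$ and $m=jk$. Since $q$ is odd, $l$ and $j$ have the same parity. Multiplying the series gives (17).

Now let $k,q\to\infty$ with $L$ in a compact subset of $(0,\infty)$, so that $\nu_j=j\pi/L$. Then $b,d\to\pi/2$, and the libration action $2\pi\langle\dot\delta^2\rangle/\Omega$ tends to $16$. The deviations are exponentially small in $k$ or $q$, together with their $L$-derivatives. The $w_j$ decay exponentially in $j$, uniformly, so we may pass to the limit termwise.

To sum the limiting series, let $Y(t)=(t\coth t-1)/\sinh^2t$. Then

$$4Y=\operatorname{sech}^2*\operatorname{sech}^2,\qquad2Y\cosh t=(1+\partial_t^2)\frac t{\sinh t}.$$

The Fourier transforms of $\operatorname{sech}^2t$ and $t/\sinh t$ are $\pi\nu/\sinh(\pi\nu/2)$ and $\pi^2/(2\cosh^2(\pi\nu/2))$. Hence $Y$ and $-Y\cosh t$ have the transforms

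$$\frac{\pi^2\nu^2}{4\sinh^2(\pi\nu/2)}\qquad\text{and}\qquad\frac{\pi^2(\nu^2-1)}{4\cosh^2(\pi\nu/2)}.$$

Since $U=\sum_m[1-(-1)^m\cosh(\tau-mL)]\,Y(\tau-mL)$, Poisson summation gives

$$U=\text{const}+\frac{\pi^2}{2L}\sum_{j\ge1}w_j\cos\nu_j\tau\qquad\text{for }b=d=\frac\pi2.$$

This proves (18).

## Appendix B: Proof of Lemma 4

Let $\tau\in[3.5,4.2]$ and $L\in[8.7,9.7]$, so that $s=L-\tau\in[4.5,6.2]$. For $t>0$,

$$V_\pm^{(r)}(t)=\sum_{j\ge1}(\mp1)^{j-1}(-j)^r\Big(\ell_jt-2j-\frac{r\ell_j}j\Big)e^{-jt}, \tag{B1}$$

where $\ell_j=j^2$ for even $j$ and $\ell_j=j^2+1$ for odd $j$. For $t\ge3.5$ and $r\le4$, the bracket is positive when $j\ge2$, and the terms decrease in modulus from $j=3$ on.

Write $U=V_-(s)-V_+(\tau)+U_{\rm far}$. All arguments in $U_{\rm far}$ have modulus at least $12.2$. By (B1), its first four $\tau$-derivatives and $\partial_LU_{\rm far}''$ are smaller than $0.0005$ in modulus.

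The first six terms of (B1) give the following values, each within $0.0001$.

| Function | Values |
|---|---|
| $V_+''$ | $0.0273$ at $4$ |
| $V_+'''$ | $0.0470$ at $3.5$; $\ 0.0124$ at $4$; $\ 0.0040$ at $4.2$ |
| $V_-''$ | $0.0347$ at $4.7$; $\ 0.0187$ at $5.7$ |
| $V_-'''$ | $-0.0201$ at $4.5$; $\ -0.0192$ at $4.7$; $\ -0.0094$ at $6.2$ |

*Convexity.* From (B1),

$$\begin{aligned}
-V_+''''(\tau)&\ge e^{-\tau}\big[2(5-\tau)+64(\tau-3)e^{-\tau}-(810\tau-1566)e^{-2\tau}\big]\\
&\ge e^{-4.2}\,(1.6+0.96-1.16)>0.02,\\
V_-''''(s)&\ge e^{-s}\big[2(s-5)+64(s-3)e^{-s}\big]>0.
\end{aligned}$$

The last bracket is positive at $s=4.5$, increasing on $[4.5,5]$, and clearly positive beyond. Hence $U''''>0$. Moreover, $V_-'''$ is increasing, so $-0.0202\le V_-'''(s)\le-0.0093$. This gives $\partial_LU''<0$.

*The minimum of $U''$.* Up to the far terms, $U'''=-V_-'''(s)-V_+'''(\tau)$. The table gives $U'''(3.5)<0<U'''(4.2)$ for every $L$. So $U''$ has a unique interior minimum in $\tau$.

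For $L=9.7$,

$$U''(4)\le0.0188-0.0272+0.0005<0.$$

For $L=8.7$, we have $U''(4)\ge0.0067$ and $|U'''(4)|\le0.0075$. By convexity, $U''\ge0.0067-0.5\cdot0.0075>0$ on the whole interval. The minimum therefore vanishes at an intermediate value $L_*$, which defines $(\tau_*,L_*)$.

*The bound on $U'$.* Again by (B1),

$$-V_+'(\tau)\ge2(\tau-2)e^{-\tau}-(8\tau-12)e^{-2\tau}\ge(2\tau-4.49)e^{-\tau}\ge0.058,$$

$$-V_-'(s)\ge2(s-2)e^{-s}\ge0.017.$$

Thus $U'\ge0.074$, and $LU'/\pi\ge8.7\cdot0.074/\pi>0.2$. ∎
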